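# A Short Proof of the Gluing Theorem for Affine Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the compactified moduli space of affine vortices over the upper half plane is a half-open interval near a regular and rigid configuration made of one holomorphic disk and finitely many affine vortices. We give a shorter proof. Connections are only required to be of class $L^p$, the gauge is fixed algebraically away from the vortex cores, and the glued solution is unique in a neighborhood defined by a weak norm. Surjectivity of the gluing map then follows from the definition of convergence and the standard annulus lemma.

## 1. Introduction

The symplectic vortex equation of Cieliebak–Gaio–Salamon [CGS] and Mundet [Mu] couples a connection to the Cauchy–Riemann equation for maps into a Hamiltonian $K$-manifold. Gaio and Salamon [GS] showed that, as the area of the domain grows, solutions approach holomorphic curves in the symplectic quotient. Energy can split off in this limit in the form of *affine vortices*, which live on the plane or the half plane. Their compactness theory is due to Ziltener [Z2] and Wang–Xu [WaX], and their deformation theory to Ziltener [Z2] and Venugopalan–Xu [VX].

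The corresponding gluing problem was solved by Xu [X, Theorems 1.1 and 3.3]. We give a new proof of his theorem. The precise statement is Theorem 3.2.

**Theorem 1.1 (Xu).** *Let $(V,\omega,\mu)$ be a Hamiltonian $K$-manifold such that $K$ acts freely on $\mu^{-1}(0)$, and let $L_V\subset\mu^{-1}(0)$ be an invariant Lagrangian submanifold. Let $\overline{\mathcal M}_{l,l^+}(V,L_V)$ be the moduli space of stable affine vortices over the upper half plane with $l$ boundary and $l^+$ interior marked points, for a family of domain-dependent almost complex structures. Then every regular and rigid point of a simple stable stratum has an open neighborhood homeomorphic to $[0,\tau)$.*

The proof in [X], which is the only one we know of, uses the Coulomb gauge and a weighted norm containing first derivatives of the connection. For surjectivity, one must show that every nearby vortex is close to the approximate solution in this norm. That takes second order estimates on the necks and in the adiabatic limit [X, Section 6 and Appendix B]. Three changes make those estimates unnecessary.

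1. We take connections in $L^p$ and read the curvature equation in $W^{-1,p}$. Outside fixed compact cores the gauge can then be fixed by a pointwise condition, with no loss of derivatives. The directions normal to the quotient are governed by $-\Delta+M$ with $M$ positive.
2. In this gauge the connection is controlled pointwise by the energy density (Lemma 4.1).
3. The nonlinear part of the equation is bounded by $C[\mathbf x]\,\|\mathbf x\|$. Here $\|\mathbf x\|$ is the weighted norm, while $[\mathbf x]$ measures only the uniform size of the map and the local $L^2$ size of the connection. A solution with $[\mathbf x]$ small therefore has $\|\mathbf x\|$ small automatically.

Besides textbook elliptic theory, we quote only the decay estimate and the annulus lemma of Proposition 2.1. Both come from the compactness theory and are also inputs to [X]. We use the definitions of [X] but none of its results.

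### 1.1. Applications

Theorem 1.1 is the gluing input for the open quantum Kirwan map of Woodward–Xu [WoX]. The proof below allows the tame, domain-dependent almost complex structures of [X] and any number of interior and boundary components.

### 1.2. Sources of the ideas

The weights, the pregluing, and the block decomposition over the disk are taken from [X], which builds on [GS] and [Z2]. Cutting and pasting inverses is standard [DK, Chapter 7], [MS, Chapter 10]. The pointwise gauge is the unitary gauge of physics, and it appears as an intermediate step in [GS] and [X, Section 6]. Gauge fixing for $L^p$ connections is treated in [We]. Upgrading weak closeness to strong closeness by means of the equation goes back at least to [DK, Section 7.3] for instantons and [Ru] for holomorphic curves. Our contribution is a setting for vortices in which these devices work together.

## 2. Affine Vortices and Their Degenerations

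This section recalls the moduli space, restricted to what is needed near a simple stratum.

### 2.1. Affine vortices

Let $K$ be a compact Lie group with an invariant inner product on $\mathfrak k$. Write $\mathcal X_\eta$ for the vector field generated by $\eta\in\mathfrak k$, so that $\langle d\mu(\cdot),\eta\rangle=\omega(\mathcal X_\eta,\cdot)$. Put $Z=\mu^{-1}(0)$, let $\pi:Z\to X=Z/K$ be the projection, and let $L=\pi(L_V)$.

Fix an invariant compatible almost complex structure $J_V$. Near $Z$ the action is free and
$$TV=H\oplus\mathcal X_{\mathfrak k}\oplus J_V\mathcal X_{\mathfrak k},\qquad H=\ker d\mu\cap\ker(d\mu\circ J_V).$$
Along $Z$ we have $TZ=H\oplus\mathcal X_{\mathfrak k}$ and $H\cong\pi^*TX$.

Let $\mathbb A$ be $\mathbb C$ or the closed upper half plane $\mathbb H$, with coordinate $z=s+\mathrm it$. A *gauged map* $\mathbf v=(u,a)$ consists of a map $u:\mathbb A\to V$ and a $\mathfrak k$-valued form $a=\phi\,ds+\psi\,dt$. Set
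$$d_au=du+\mathcal X_a(u),\qquad F_a=\partial_s\psi-\partial_t\phi+[\phi,\psi].$$
For an invariant tame $J$, which may depend on $z$, the vortex equation is
$$d_au(\partial_s)+J\,d_au(\partial_t)=0,\qquad F_a+\mu(u)=0,\qquad u(\partial\mathbb A)\subset L_V.\tag{2.1}$$
The energy of a solution is $E(\mathbf v)=\int\big(\frac12|d_au|^2+|\mu(u)|^2\big)$. An *affine vortex* is a solution of finite energy. We write $Ku$ for the induced map to $V/K$.

We keep the usual conventions of the compactness theory: $\mu$ is proper, $L$ is compact, affine vortices have precompact image, and the terms of a convergent sequence have images in one compact set. They are needed only for the next proposition, on which [X] depends as well.

**Proposition 2.1.**

(a) *Let $(u,a)$ be an affine vortex, with $J=J_V$ outside a compact subset of $\mathbb A$. As $z\to\infty$, the orbit $Ku(z)$ converges to a point of $X$, which lies in $L$ if $\mathbb A=\mathbb H$. Moreover $|d_au|+|\mu(u)|=O(|z|^{-3/2})$.*

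(b) *For each compact $V'\subset V$ there are $E_0,T_0,C>0$ with the following property. Let $(u,a)$ solve (2.1) for $J_V$ on $\{z\in\mathbb A:T\le|z|\le T'\}$, where $T_0\le T<T'\le\infty$, with image in $V'$ and energy $E\le E_0$. Then $Ku(\{4T\le|z|\le T'/4\})$ has diameter at most $C\sqrt E$.*

For $\mathbb A=\mathbb C$ these are consequences of [Z1, Theorem 1.3] and of the proposition on energy concentration near ends in [Z2]. For $\mathbb A=\mathbb H$ see [WaX, Proposition 57] and [VX, Proposition A.4].

### 2.2. Simple strata

A point $\mathbf p$ of a *simple stable* stratum $\mathcal M_\Gamma(V,L_V)$ consists of the following data.

- Distinct nodes $z_1,\dots,z_n\in\mathbb H$, where either $n\ge2$, or $n=1$ and $z_1$ is interior.
- A holomorphic disk $\bar u_0:\mathbb D=\mathbb H\cup\{\infty\}\to X$ with boundary in $L$.
- For each $i$, an affine vortex $\mathbf v_i=(u_i,a_i)$ over $\mathbb A_i$ with $Ku_i(\infty)=\bar u_0(z_i)$. Here $\mathbb A_i=\mathbb H$ if $z_i$ is real, and $\mathbb A_i=\mathbb C$ otherwise.

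All marked points lie on the $\mathbb A_i$, and each $\mathbb A_i$ carries at least one.

Translate each $\mathbb A_i$ so that its first marked point is $0$, or has real part $0$ if $\mathbb A_i=\mathbb H$. Choose a local slice for the action of the real affine group on the nodes. Nearby domains of type $\Gamma$ are then parametrized by small vectors $w$ in a vector space $W$, and have nodes $z_i(w)$.

For $\epsilon>0$, let $\mathcal C_{\epsilon,w}$ be $\mathbb H$ with the marked points of each $\mathbb A_i$ translated by $z_i(w)/\epsilon$. These centers, and the positions relative to them, can be read off from the marked points. Thus $(\epsilon,w)$, with $\epsilon\ge0$, are coordinates on the moduli space of domains near the domain of $\mathbf p$ (compare [MW]).

Choose diffeomorphisms $f_w$ of $\mathbb H$, smooth in $w$ with $f_0=\mathrm{id}$, which equal the identity near infinity and the translation by $z_i(w)-z_i$ near $z_i$. We always pull back objects on $\mathcal C_{\epsilon,w}$ by $z\mapsto f_w(\epsilon z)/\epsilon$, and disks by $f_w$. The vortex equation becomes
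$$d_au(\partial_s)+J_{\epsilon,w}\,d_au\big(j_w(\epsilon z)\partial_s\big)=0,\qquad F_a+\lambda_w(\epsilon z)\mu(u)=0,\tag{2.2}$$
where $j_w=f_w^*\mathrm i$ and $\lambda_w=\det df_w$. Put $r_i=|z-z_i/\epsilon|$. We identify $\mathbb A_i$ with its translate by $z_i/\epsilon$, so that $r_i$ is also the radial coordinate of $\mathbb A_i$.

### 2.3. Almost complex structures

In [X], $J$ is a smooth family on the universal curve. It equals $J_V$ near nodes and boundary points, and preserves $H|_Z$ on components mapping to $X$. In our coordinates this gives a number $R_0$ and families $J^i_{\epsilon,w}$ on $\mathbb A_i$ and $J^0_{\epsilon,w}$ on $\mathbb H$, with the following properties.

- **(J1)** $J_{\epsilon,w}=J^i_{\epsilon,w}$ where $r_i\le1/(R_0\epsilon)$, and $J_{\epsilon,w}(z)=J^0_{\epsilon,w}(\epsilon z)$ where all $r_i\ge R_0$.
- **(J2)** $J^i_{\epsilon,w}=J_V$ for $r_i\ge R_0$, and $J^0_{\epsilon,w}=J_V$ on a fixed neighborhood of the nodes and of $\partial\mathbb D$. These families, and their derivatives in all other variables, are continuous in $\epsilon\ge0$.
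- **(J3)** $J^0_{0,w}$ preserves $H|_Z$. The induced structure $I_w$ on $X$ defines the equation for the disk.

### 2.4. Convergence

The topology is induced by sequential convergence: a set is open if every sequence converging to one of its points eventually lies in it.

A sequence converges to a vortex with smooth domain if its domains are eventually smooth, the marked points and energies converge, and the vortices converge in $C^\infty_{\rm loc}$ modulo gauge.

Apart from $\Gamma$ itself, only the smooth type degenerates to $\Gamma$. A sequence of type $\Gamma$ converges to $\mathbf p$ if $w_k\to0$, the vortex components converge as above, and the disks converge in $C^\infty$. Vortices $\mathbf v_k=(u_k,a_k)$ on $\mathcal C_{\epsilon_k,w_k}$ converge to $\mathbf p$ if $(\epsilon_k,w_k)\to0$ and:

- **(C1)** $\mathbf v_k\to\mathbf v_i$ in $C^\infty_{\rm loc}(\mathbb A_i)$ modulo gauge, for each $i$;
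- **(C2)** $Ku_k(\cdot/\epsilon_k)\to\bar u_0$ locally uniformly on $\mathbb H\setminus\{z_1,\dots,z_n\}$;
- **(C3)** $E(\mathbf v_k)\to E(\bar u_0)+\sum_iE(\mathbf v_i)$.

The definition in [X] allows other affine reparametrizations. By stability, they differ from ours by maps tending to the identity. Energies may be computed with a fixed invariant metric or with the one determined by $\omega$ and $J$. The disk is measured through $H\cong\pi^*TX$.

## 3. The Main Theorem

Fix $p\in(2,4)$, let $p'$ be the conjugate exponent, and put $\kappa=1-2/p\in(0,\frac12)$. For a weight $\rho$, write $\|f\|_\rho=\|\rho f\|_{L^p}$ and call the resulting space $L^p_\rho$. Let $W^{1,p}_\rho$ consist of the $f$ with $f,df\in L^p_\rho$. On $\mathbb A_i$ we use
$$\rho_i=(1+r_i)^{2\kappa}.$$

Along a gauged map, set $\nabla^a\xi=\nabla\xi+\nabla_\xi\mathcal X_a$ for sections of $u^*TV$, where $\nabla$ is the Levi-Civita connection of an invariant metric. For $\mathfrak k$-valued functions set $\nabla^a\sigma=d\sigma+[a,\sigma]$. Variations of $a$ are written $\alpha=\eta\,ds+\zeta\,dt$.

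Let $D_{\mathbf p}$ be the linearization at $\mathbf p$ of the equations for all the components, including their dependence on $w$. As in [X, Section 3], its domain consists of the tuples $(w,\bar\xi_0,(\xi_i,\alpha_i)_{i=1}^n)$ satisfying the following conditions.

- $\bar\xi_0\in W^{1,p}(\mathbb D,\bar u_0^*TX)$ has boundary values in $TL$.
- $\xi_i$ is bounded, and $\nabla^{a_i}\xi_i$, $d\mu(\xi_i)$, $d\mu(J_V\xi_i)$, $\alpha_i$, $\nabla^{a_i}\alpha_i$ lie in $L^p_{\rho_i}$.
- On $\partial\mathbb A_i$ one has $\xi_i\in TL_V$ and $\zeta_i=0$.
- The Coulomb condition $\nabla^{a_i}_s\eta_i+\nabla^{a_i}_t\zeta_i+d\mu(J_V\xi_i)=0$ holds.
- The matching condition $d\pi(\xi_i(\infty))=\bar\xi_0(z_i)$ holds.

The target is $L^p(\mathbb D,\Lambda^{0,1}\otimes\bar u_0^*TX)\oplus\bigoplus_iL^p_{\rho_i}(u_i^*TV\oplus\mathfrak k)$.

**Definition 3.1.** The point $\mathbf p$ is *regular* if $D_{\mathbf p}$ is surjective, and *rigid* if $D_{\mathbf p}$ has index zero. Together, these say that $D_{\mathbf p}$ is bijective.

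**Theorem 3.2.** *Let $\Gamma$ be simple and stable, and let $\mathbf p\in\mathcal M_\Gamma(V,L_V)$ be regular and rigid. Then the coordinate $\epsilon$ maps an open neighborhood of $\mathbf p$ in $\overline{\mathcal M}_{l,l^+}(V,L_V)$ homeomorphically onto an interval $[0,\tau)$.*

From now on, $C$ denotes constants independent of $\epsilon$, and $o(1)$ refers to $\epsilon\to0$.

## 4. Preparation

We introduce the gauge and the function spaces, and then restate the hypothesis on $\mathbf p$ in these terms.

### 4.1. The metric

Choose an invariant metric on $Z$ for which $L_V$ is totally geodesic. For example, make fiberwise multiplication by $-1$ an isometry of an invariant tubular neighborhood. An equivariant retraction onto $Z$, together with $\mu$, identifies a neighborhood of $Z$ with an open subset of $Z\times\mathfrak k$. Give $V$ an invariant metric which is the product metric there. Then $L_V$ is totally geodesic in $V$, and for $x$ near $Z$ and small $\xi$,
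$$\mu(\exp_x\xi)=\mu(x)+d\mu(\xi).\tag{4.1}$$

Let $E_1(\xi)$ and $E_2(\xi)$ be the horizontal and vertical derivatives of $\exp$ at $\xi$. Both are the identity at $\xi=0$. For $(u',a')=(\exp_u\xi,a+\alpha)$ we have
$$d_{a'}u'=E_1(\xi)\,d_au+E_2(\xi)\,\nabla^a\xi+\mathcal X_\alpha(u').\tag{4.2}$$
Indeed, both sides are gauge covariant, and at a point where $a$ vanishes this is the chain rule.

### 4.2. The unitary gauge

Let $(u,a)$ be a gauged map with values in a fixed compact set near $Z$. Let $\bar J$ be a domain-dependent structure with values in a fixed compact family of invariant tame structures. Suppose that at each point either $\bar J=J_V$, or $u\in Z$ and $\bar J$ preserves $H$.

Define $Mh=d\mu(\bar J\mathcal X_h)$. By tameness,
$$\langle Mh,h\rangle=\omega(\mathcal X_h,\bar J\mathcal X_h)\ge c|h|^2$$
for some $c>0$. Hence $S=H\oplus\bar J\mathcal X_{\mathfrak k}$ is a complement to $\mathcal X_{\mathfrak k}$ in $u^*TV$. Put
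$$b=|du|+|a|+|d_z\bar J|.$$

**Lemma 4.1.** *Suppose $(u',a')$ is smooth and $\operatorname{dist}(Ku',Ku)$ is everywhere sufficiently small. Then there is a unique gauge in which $(u',a')=(\exp_u\xi,a+\alpha)$ with $\xi\in S$ small. In this gauge, called the unitary gauge,*
$$|\xi|\le C\operatorname{dist}(Ku',Ku),\qquad|\nabla^a\xi|+|\alpha|\le C\big(|d_{a'}u'|+b\big).$$

*Proof.* The map $(g,\xi)\mapsto g\exp_u\xi$ is a diffeomorphism from the product of $K$ and a small ball in $S$ onto a neighborhood of the orbit $Ku$. This gives the gauge and the first bound.

Since $\xi\in S$, the derivative $\nabla^a\xi$ lies in $S$ up to an error $O(b|\xi|)$. The space $E_2(\xi)S$ is uniformly transverse to $\mathcal X_{\mathfrak k}(u')$. So (4.2) gives the second bound. ∎

We now fix representatives of the components. Choose a smooth lift $\tilde u_0:\mathbb D\to Z$ of $\bar u_0$. Let $\tilde a_0$ be the one-form on $\mathbb D$ for which $d_{\tilde a_0}\tilde u_0$ takes values in $H$. Let $\mathbf v_0=(u_0,a_0)$ be the pullback of this pair by $z\mapsto\epsilon z$. We equip it with
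$$\bar J(z)=J^0_{0,0}(\epsilon z),\qquad\rho_0=\epsilon^{-\kappa}(1+\epsilon|z|)^{2\kappa}.$$
A smooth metric on $\mathbb D$ is comparable to $(1+|y|)^{-4}|dy|^2$, and $2\kappa p=2p-4$. Therefore the $L^p(\mathbb D)$ norm of a one-form is uniformly equivalent to the $L^p_{\rho_0}$ norm of its pullback. Writing $b_0$ for the function $b$ of $\mathbf v_0$, smoothness on $\mathbb D$ gives
$$b_0\le C\epsilon(1+\epsilon|z|)^{-2},\qquad\|b_0\|_{\rho_0}\le C,\qquad\|F_{a_0}\|_{\rho_0}\le C\epsilon.\tag{4.3}$$

Let $x_i=\tilde u_0(z_i)$, and fix a large $R>R_0+1$. On $\{r_i\ge R-1\}$, put $\mathbf v_i$ in unitary gauge relative to the constant pair $(x_i,0)$, with $\bar J=J_V$. Then $u_i\to x_i$ at infinity. Lemma 4.1 and Proposition 2.1(a) give
$$b_i+|\mu(u_i)|\le Cr_i^{-3/2}.\tag{4.4}$$
The right side lies in $L^p_{\rho_i}$ near infinity because $p<4$.

We call $B_i=\{r_i\le R\}$ the *core* of $\mathbf v_i$. The map $\mathbf v_0$ has no core. The gauge just chosen need not extend over $B_i$, so we regard it as a trivialization of the bundle over the end. All computations outside the cores use this trivialization.

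### 4.3. The Banach spaces

Let $(u,a)=\mathbf v_*$ and $\rho=\rho_*$, where $*\in\{0,\dots,n\}$. Let $\hat{\mathcal B}_*$ be the space of $(\xi,\alpha)\in W^{1,p}_{\rm loc}\times L^p_{\rm loc}$ with $\xi\in TL_V$ on the boundary and
$$\|(\xi,\alpha)\|=\|\xi\|_{L^\infty}+\|\nabla^a\xi\|_\rho+\|d\mu(\xi)\|_\rho+\|\alpha\|_\rho<\infty.$$
Let $\mathcal B_*\subset\hat{\mathcal B}_*$ be the closed subspace defined by two gauge conditions:

- outside the cores, $\xi\in S$;
- on each core, $\int_{B_i}\langle\alpha,\nabla^a\theta\rangle=0$ for all $\theta\in W^{1,p'}(B_i,\mathfrak k)$ vanishing on $\{r_i=R\}$.

Let $W^{-1,p}_\rho$ be the dual of the space of $\mathfrak k$-valued test functions supported in the interior, normed by $\|\rho^{-1}\theta\|_{L^{p'}}+\|\rho^{-1}\nabla^a\theta\|_{L^{p'}}$. Its elements are the distributions $g_0+\nabla^a_sg_1+\nabla^a_tg_2$ with $g_j\in L^p_\rho$. Put
$$\mathcal E_*=L^p_\rho(u^*TV)\oplus W^{-1,p}_\rho.$$

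For $\mathbf x=(w,\xi,\alpha)\in W\oplus\mathcal B_*$ we use a strong and a weak norm:
$$\|\mathbf x\|=|w|+\|(\xi,\alpha)\|,\qquad[\mathbf x]=|w|+\|\xi\|_{L^\infty}+\sup_z\|\alpha\|_{L^2(B(z,1))}.$$
Since $\rho\ge1$, we have $[\mathbf x]\le C\|\mathbf x\|$.

Suppose $|w|+\|\xi\|_{L^\infty}$ is small. Let $\mathcal F_*(\mathbf x)\in\mathcal E_*$ be the left side of the vortex equation at $(\exp_u\xi,a+\alpha)$, with its first component parallel transported back to $u$. For $*=i\ge1$ we use (2.1) with $J^i_{0,w}$. For $*=0$ we use (2.2) with $J^0_{0,w}(\epsilon z)$. Let $D_*=d\mathcal F_*(0)$. The same formula defines $D_*$ on $W\oplus\hat{\mathcal B}_*$.

### 4.4. The linearization outside the cores

Outside the cores, write $\xi=\xi^H+\bar J\mathcal X_h$, so that $d\mu(\xi)=Mh$. The boundary condition says that $h=0$ and $\xi^H\in TL_V$. Since $\|b\|_\rho\le C$, the norm there is uniformly equivalent to
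$$\|\xi^H\|_{L^\infty}+\|\nabla^H\xi^H\|_\rho+\|h\|_\rho+\|dh\|_\rho+\|\alpha\|_\rho,\tag{4.5}$$
where $\nabla^H$ is any fixed connection on $H$. Split the target using $u^*TV=H\oplus\mathcal X_{\mathfrak k}\oplus\bar J\mathcal X_{\mathfrak k}$, and define
$$P_M(h,\alpha)=\big(\eta-\partial_th,\ \ \zeta+\partial_sh,\ \ \partial_s\zeta-\partial_t\eta+Mh\big).$$

**Lemma 4.2.** *Outside the cores,*
$$D_*\mathbf x=\big(\nabla^H_s\xi^H+\bar J\nabla^H_t\xi^H,\ P_M(h,\alpha)\big)+T\mathbf x,$$
*where $T$ has order zero and $|T\mathbf x|\le Cb\,(|w|+|\xi|+|\alpha|)$.*

*Proof.* We compute modulo terms satisfying this bound. The first component of $D_*\mathbf x$ is $\nabla_s\xi+\bar J\nabla_t\xi+\mathcal X_\eta+\bar J\mathcal X_\zeta$, and $\nabla\xi=\nabla^H\xi^H+\bar J\mathcal X_{dh}$. The second component is $\partial_s\zeta-\partial_t\eta+d\mu(\xi)$. The variation of $\lambda_w$ contributes nothing, because $\mu(u)=0$ on its support. ∎

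### 4.5. The singular configuration

Let $\mathcal B_\Gamma\subset W\oplus\bigoplus_{i=0}^n\mathcal B_i$ be the subspace on which $\xi_i^H(\infty)=\xi_0^H(z_i/\epsilon)$ for all $i\ge1$. The limits at infinity exist by Morrey's inequality in the coordinate $-1/z$. The operators $D_i$ combine to
$$D_\Gamma:\mathcal B_\Gamma\to\textstyle\bigoplus_{i=0}^n\mathcal E_i.$$

**Proposition 4.3.** *For small $\epsilon$, the operator $D_\Gamma$ is invertible and $\|D_\Gamma^{-1}\|\le C$.*

*Proof.* Let $D^\flat$ be the operator $D_{\mathbf p}$ with the spaces over each $\mathbb A_i$ replaced by $\mathcal B_i$ and $\mathcal E_i$. It does not depend on $\epsilon$. Steps 1–3 show that it is bijective. In them we drop the index $i\ge1$.

*Step 1: changing the gauge.* Let $\sigma$ be bounded with $\nabla^a\sigma\in L^p_\rho$. By (4.4) and the bound $|d\mu(\mathcal X_\sigma)|\le C|\sigma||\mu(u)|$, the pair $G\sigma=(\mathcal X_\sigma,-\nabla^a\sigma)$ lies in $\hat{\mathcal B}_i$. By gauge invariance it lies in the kernel of $D_i$, and it does not affect $d\pi(\xi(\infty))$.

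Every element of $\hat{\mathcal B}_i$ is moved into $\mathcal B_i$ by exactly one such $G\sigma$. Outside the core, $\sigma$ is determined by the condition $\xi+\mathcal X_\sigma\in S$. Its extension to the core is determined by Lemma A.2(a).

*Step 2: surjectivity.* Consider an element of $\mathcal E_i$ with second component $g_0+\nabla^a_sg_1+\nabla^a_tg_2$. It differs from $D_i(0,0,-g_2\,ds+g_1\,dt)$ by an element of $L^p_\rho$. Since $D_{\mathbf p}$ is onto, every element of the target of $D^\flat$ has a preimage with vortex components in the spaces $\hat{\mathcal B}_i$. Step 1 moves them into $\mathcal B_i$.

*Step 3: injectivity.* Put $M_V\sigma=d\mu(J_V\mathcal X_\sigma)$. We claim that
$$(\nabla^a)^*\nabla^a+M_V:\ W^{1,p}_\rho\to\big(W^{1,p'}_{1/\rho}\big)^*\tag{4.6}$$
is invertible, where no boundary condition is imposed on either space.

Choose a global gauge whose transition function to the gauge on the end is eventually independent of the radius. In it, $a\to0$ at infinity. By Rellich's theorem, (4.6) is then a compact perturbation of $-\Delta+M_V+\mathbf 1_{B_i}$. That operator is invertible by Lemma A.1, applied with the equivalent weight $(N+r_i)^{2\kappa}$ for large $N$. So (4.6) has index zero.

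Hölder's inequality gives $W^{1,p}_\rho\subset W^{1,p'}_{1/\rho}$, so a kernel element $\sigma$ can be paired with itself. This yields $\nabla^a\sigma=0$ and $\mathcal X_\sigma=0$. The action is free on the end, so $\sigma=0$, and the claim follows.

Now let $(\xi,\alpha)$ be a vortex component of an element of $\ker D^\flat$. Outside the core $|d\mu(J_V\xi)|\le C|h|$, so $d\mu(J_V\xi)\in L^p_\rho$. By the claim, there is $\sigma\in W^{1,p}_\rho$ such that $(\xi',\alpha')=(\xi,\alpha)+G\sigma$ satisfies
$$\int\langle\alpha',\nabla^a\theta\rangle=\int\langle d\mu(J_V\xi'),\theta\rangle\qquad\text{for all }\theta\in W^{1,p'}_{1/\rho}.$$
The linearized equation gives $\nabla^a_s\zeta'-\nabla^a_t\eta'=-d\mu(\xi')\in L^p_\rho$. Lemma A.3, summed over unit disks, shows that $\nabla^a\alpha'\in L^p_\rho$ and that $\zeta'=0$ on the boundary.

The modified tuple therefore lies in $\ker D_{\mathbf p}=0$. Uniqueness in Step 1 shows that the original tuple is zero.

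*Step 4: the disk.* Along $Z$, let $q:TV\to\pi^*TX$ equal $d\pi$ on $H$ and vanish on $\mathcal X_{\mathfrak k}\oplus J^0_{0,w}\mathcal X_{\mathfrak k}$. By (J3), it is complex linear and extends $d\pi|_{TZ}$. For gauged maps into $Z$, it therefore sends the first expression in (2.2) to the Cauchy–Riemann expression of the projected map.

By (4.1), $\exp_{u_0}\xi^H$ is a map into $Z$. Differentiate at $\mathbf v_0$, where the first expression in (2.2) vanishes. We find that the $H$-component of $D_0(w,\xi^H,0)$ is the rescaled linearization of the disk equation.

Now separate the variables $(h_0,\alpha_0)$ from the others, and separate the last three components of $\mathcal E_0$ from the rest of the target. By Lemma 4.2 and (4.3),
$$D_\Gamma=\begin{pmatrix}D^\flat&O(\epsilon)\\O(1)&P_M+O(\epsilon)\end{pmatrix}.$$
The equation $P_M(h,\alpha)=(f_1,f_2,g)$ is equivalent to
$$\eta=f_1+\partial_th,\qquad\zeta=f_2-\partial_sh,\qquad(-\Delta+M)h=g-\partial_sf_2+\partial_tf_1,$$
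with $h=0$ on $\partial\mathbb H$. Since $|d\log\rho_0|\le\epsilon$, Lemma A.1 bounds $P_M^{-1}$ uniformly. Thus $D_\Gamma$ is an $O(\epsilon)$ perturbation of a uniformly invertible triangular operator. ∎

## 5. The Gluing Construction

We define the approximate solution, state three estimates, and construct the gluing map from them. The estimates are proved in Subsections 5.3–5.5.

### 5.1. Pregluing

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define the necks and cut-off functions by
$$N_i=\{\epsilon^{-1/4}\le r_i\le\epsilon^{-3/4}\},\qquad\beta_i=\chi(\epsilon^{2/3}r_i),\qquad\beta_0=1-\sum_{i\ge1}\chi(\epsilon^{1/3}r_i).$$
Use normal coordinates centered at $x_i$. In them $\mu$ is linear, and $L_V$ is a linear subspace if $z_i$ is real. Set
$$\mathbf v_\epsilon=(u_\epsilon,a_\epsilon)=\begin{cases}\mathbf v_i&\text{where }r_i\le\epsilon^{-1/4},\\ \beta_i\mathbf v_i+\beta_0\mathbf v_0&\text{on }N_i,\\ \mathbf v_0&\text{elsewhere,}\end{cases}\qquad\rho_\epsilon=\min_{0\le i\le n}\rho_i.$$
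The weight $\rho_\epsilon$ is uniformly comparable to $\rho_i$ where $r_i\le2\epsilon^{-1/2}$, and to $\rho_0$ where all $r_i\ge\epsilon^{-1/2}$.

Let $f_i$ be a bounded function on the end of $\mathbb A_i$, and let $f_0$ be one on $\mathbb H$. On $N_i$, Morrey's inequality gives
$$|f_i-f_i(\infty)|\le Cr_i^{-\kappa}\|df_i\|_{\rho_i},\qquad|f_0-f_0(z_i/\epsilon)|\le C(\epsilon r_i)^\kappa\|df_0\|_{\rho_0}.$$
Also $\|d(\chi(r_i/r))\|_{L^p}\le Cr^{-\kappa}$, and $\rho_\epsilon\le C\min(r_i^{2\kappa},\epsilon^{-\kappa})$ on $N_i$. Taking the norms on the left over $N_i$, we obtain
$$\begin{aligned}\|(f_i-f_i(\infty))\,d\beta_i\|_{\rho_\epsilon}&\le C\epsilon^{\kappa/3}\|df_i\|_{\rho_i},\\ \|(f_0-f_0(z_i/\epsilon))\,d\beta_0\|_{\rho_\epsilon}&\le C\epsilon^{\kappa/3}\|df_0\|_{\rho_0}.\end{aligned}\tag{5.1}$$

Give $\mathbf v_\epsilon$ the cores $B_1,\dots,B_n$, and use $\bar J(z)=J^0_{0,0}(\epsilon z)$ outside them. Apply (5.1) to $u_i$ and $u_0$, and use (4.3) and (4.4). Outside the cores this gives
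$$b_\epsilon\le C\Big(\epsilon^{1/3}+\sum_ir_i^{-3/2}\Big),\qquad\big\|b_\epsilon+|\mu(u_\epsilon)|\big\|_{\rho_\epsilon}\le C,\tag{5.2}$$
and on the necks it gives
$$\big\|b_\epsilon+b_i+b_0+|\mu(u_\epsilon)|\big\|_{L^p_{\rho_\epsilon}(N_i)}=o(1).\tag{5.3}$$

Define $\mathcal B_\epsilon$, $\mathcal E_\epsilon$ and $\mathcal F_\epsilon$ as in Subsection 4.3, using $\mathbf v_\epsilon$, $\rho_\epsilon$ and equation (2.2).

### 5.2. The implicit function theorem

**Proposition 5.1.** $\|\mathcal F_\epsilon(0)\|=o(1)$.

**Proposition 5.2.** *Let $\mathcal F$ be $\mathcal F_\epsilon$ or one of $\mathcal F_1,\dots,\mathcal F_n$. On the set where $|w|+\|\xi\|_{L^\infty}$ is below a fixed constant, $\mathcal F$ is $C^1$ and*
$$\|d\mathcal F(\mathbf x)\mathbf x'-d\mathcal F(0)\mathbf x'\|\le C\big([\mathbf x]\,\|\mathbf x'\|+\|\mathbf x\|\,[\mathbf x']\big).\tag{5.4}$$
*Consequently, with no smallness assumption on $\|\mathbf x\|$,*
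$$\|\mathcal F(\mathbf x)-\mathcal F(0)-d\mathcal F(0)\mathbf x\|\le C[\mathbf x]\,\|\mathbf x\|.\tag{5.5}$$

**Proposition 5.3.** *For small $\epsilon$, the operator $d\mathcal F_\epsilon(0):W\oplus\mathcal B_\epsilon\to\mathcal E_\epsilon$ has an inverse of norm at most $C$.*

These give existence, and uniqueness in a ball of the weak norm.

**Corollary 5.4.** *There is $\delta_0>0$ such that, for all small $\epsilon$, the map $\mathcal F_\epsilon$ has exactly one zero $\mathbf x_\epsilon=(w_\epsilon,\xi_\epsilon,\alpha_\epsilon)\in W\oplus\mathcal B_\epsilon$ with $[\mathbf x_\epsilon]\le\delta_0$. Moreover $\|\mathbf x_\epsilon\|=o(1)$, and $d\mathcal F_\epsilon(\mathbf x_\epsilon)$ is invertible.*

*Proof.* By (5.4) and Proposition 5.3, the map $\mathbf x\mapsto\mathbf x-d\mathcal F_\epsilon(0)^{-1}\mathcal F_\epsilon(\mathbf x)$ has derivative of norm at most $\frac12$ on a $\|\cdot\|$-ball of fixed radius. By Proposition 5.1, it preserves this ball when $\epsilon$ is small. So the ball contains exactly one zero of $\mathcal F_\epsilon$. This zero has norm $o(1)$, and the derivative there is invertible.

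If $\mathbf x$ is any zero with $[\mathbf x]\le\delta_0$, then (5.5) gives
$$\|\mathbf x\|\le C\|\mathcal F_\epsilon(0)\|+C\delta_0\|\mathbf x\|.$$
Choose $\delta_0$ with $C\delta_0\le\frac12$. Then $\|\mathbf x\|=o(1)$, so $\mathbf x$ lies in the ball. ∎

The weights satisfy $\int\rho_\epsilon^{-2/\kappa}\le\sum_{i\ge0}\int\rho_i^{-2/\kappa}\le C$. By Hölder's inequality,
$$\|f\|_{L^2}\le C\|f\|_{\rho_\epsilon}.\tag{5.6}$$
Hence $(\exp_{u_\epsilon}\xi_\epsilon,a_\epsilon+\alpha_\epsilon)$ has finite energy. By Lemma A.4 it is gauge equivalent to a smooth affine vortex on $\mathcal C_{\epsilon,w_\epsilon}$.

**Definition 5.5.** Let $\mathrm{Glue}(\epsilon)$ be the class of this vortex, and let $\mathrm{Glue}(0)=\mathbf p$.

**Lemma 5.6.** *$\mathrm{Glue}(\epsilon)$ converges to $\mathbf p$ as $\epsilon\to0$.*

*Proof.* Condition (C1) follows from $\|\mathbf x_\epsilon\|\to0$ and Lemma A.4. Condition (C2) follows from $\|\xi_\epsilon\|_{L^\infty}\to0$. By (4.1), (4.2) and (5.6), the energy equals
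$$\int\big(\tfrac12|d_{a_\epsilon}u_\epsilon|^2+|\mu(u_\epsilon)|^2\big)+o(1).$$
The necks contribute $o(1)$ by (5.3) and (5.6), and the rest converges to $E(\bar u_0)+\sum_iE(\mathbf v_i)$. ∎

### 5.3. Proof of Proposition 5.1

By (J2) and (5.2), replacing every $J^i_{\epsilon,w}$ with $J^i_{0,w}$, for $0\le i\le n$, changes both $\mathcal F_\epsilon(0)$ and $d\mathcal F_\epsilon(0)$ by $o(1)$. We make this replacement here and in Subsection 5.5.

The first component of $\mathcal F_\epsilon(0)$ then vanishes off the necks and is $O(b_\epsilon)$ on them. On $N_i$ we have $\mu(u_\epsilon)=\beta_i\mu(u_i)=-\beta_iF_{a_i}$, so
$$F_{a_\epsilon}+\mu(u_\epsilon)=\beta_0F_{a_0}+O(|a_i|+|a_0|).$$
Off the necks, the second component equals $\beta_0F_{a_0}$. Now apply (4.3) and (5.3). ∎

### 5.4. Proof of Proposition 5.2

Put $y=(w,\xi)$, $\ell(\mathbf x)=(\nabla^a\xi,\alpha,d\mu(\xi))$ and $\ell_0=(d_au,\mu(u),\mathbf 1_{\rm cores})$. Then $\|\ell(\mathbf x)\|_\rho\le\|\mathbf x\|$ and $\|\ell_0\|_\rho\le C$. By (4.1) and (4.2),
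$$\mathcal F(\mathbf x)=A_0(y)\ell_0+A(y)\ell(\mathbf x)+\big(0,\ F_a+\nabla^a_s\zeta-\nabla^a_t\eta\big)+\big(0,[\eta,\zeta]\big).$$
Here $A_0(y)$ and $A(y)$ are pointwise linear maps depending smoothly on the value of $y$, with derivatives bounded uniformly in $z$ and $\epsilon$. The indicator function accounts for $\mu(\exp_u\xi)$ on the cores, where (4.1) is not available.

The contribution of the first two terms to the left side of (5.4) is pointwise at most
$$C\big(|y||y'||\ell_0|+|y||\ell(\mathbf x')|+|y'||\ell(\mathbf x)|\big).$$
This has the required bound in $L^p_\rho$. The third term is affine and contributes nothing.

For the last term it suffices to prove
$$\|[f,g]\|_{W^{-1,p}_\rho}\le C\sup_z\|f\|_{L^2(B(z,1))}\,\|g\|_\rho.$$
On a unit square $Q$, the space $W^{1,p'}$ embeds in $L^{2/\kappa}$, and $\frac12+\frac1p+\frac\kappa2=1$. Using $|d|\theta||\le|\nabla^a\theta|$, we get
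$$\int_Q|f||g||\theta|\le C\|f\|_{L^2(Q)}\|g\|_{L^p(Q)}\big(\|\theta\|_{L^{p'}(Q)}+\|\nabla^a\theta\|_{L^{p'}(Q)}\big).$$
The weight is uniformly comparable to a constant on each $Q$. Summing over a tiling with Hölder's inequality proves the estimate.

The same bounds show that $\mathcal F$ is $C^1$. Integrating (5.4) along the segment from $0$ to $\mathbf x$ gives (5.5). ∎

### 5.5. Proof of Proposition 5.3

Write $D_\epsilon$ for $d\mathcal F_\epsilon(0)$ after the replacement of Subsection 5.3. Lemma 4.2 and its proof apply to it.

Near $x_i$ choose a complex trivialization $H\cong\mathbb C^m$. If $z_i$ is real, arrange that $H\cap TL_V$ corresponds to $\mathbb R^m$. Together with the splitting of $TV$, this identifies sections along $u_\epsilon$, $u_i$ and $u_0$ over $N_i$.

We modify three kinds of operators: $D_\epsilon$ on each $N_i$, each $D_i$ with $i\ge1$ on $\{r_i\ge\epsilon^{-1/4}\}$, and $D_0$ on each $\{r_i\le\epsilon^{-3/4}\}$. On these sets, replace them by the constant coefficient operator
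$$\Lambda_i=(\partial_s+\mathrm i\partial_t)\oplus P_{M(x_i)}.$$
On these sets $b$ and $M-M(x_i)$ are uniformly $o(1)$, and the weighted norm of $b$ is $o(1)$. By Lemma 4.2, the modified operators $D'_*$ satisfy $\|D'_*-D_*\|=o(1)$. So $D'_\Gamma$ is uniformly invertible by Proposition 4.3, and it suffices to prove the same for $D'_\epsilon$.

*A right inverse.* Let $\mathbf x=(w,\mathbf x_0,\dots,\mathbf x_n)\in\mathcal B_\Gamma$ have common value $c_i\in\mathbb C^m$ at the $i$-th node. Define $\Pi\mathbf x\in W\oplus\mathcal B_\epsilon$ to have the same $w$, to equal $\mathbf x_i$ inside the $i$-th neck and $\mathbf x_0$ beyond the necks, and to equal
$$c_i+\beta_i(\mathbf x_i-c_i)+\beta_0(\mathbf x_0-c_i)\quad\text{on }N_i.$$
By (4.5) and (5.1), $\|\Pi\|\le C$. Since $\Lambda_ic_i=0$, the difference
$$D'_\epsilon\Pi\mathbf x-\sum_{i=0}^n\beta_iD'_i(w,\mathbf x_i)$$
consists only of terms containing derivatives of the cut-off functions. Its $H$-component is $o(1)\|\mathbf x\|$ by (5.1). Its other components are pointwise at most $C\sum_i|d\beta_i|(|h_i|+|\alpha_i|)$, so they are also $o(1)\|\mathbf x\|$.

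Put $\gamma_i=\chi(\epsilon^{1/2}r_i)$ and $\gamma_0=1-\sum_{i\ge1}\gamma_i$. Then $\beta_i\gamma_i=\gamma_i$, and $\rho_i\le C\rho_\epsilon$ on the support of $\gamma_i$. Hence
$$\mathcal Qf=\Pi\,(D'_\Gamma)^{-1}(\gamma_0f,\dots,\gamma_nf)$$
is uniformly bounded and satisfies $D'_\epsilon\mathcal Q=1+o(1)$. So $D'_\epsilon$ has a uniformly bounded right inverse.

*Injectivity.* Suppose $D'_\epsilon\mathbf x=0$ and $\|\mathbf x\|=1$. On $N_i$ the component $\xi^H$ is bounded and holomorphic. If $z_i$ is real, extend it to the full annulus by reflection. Let $c_i$ be the constant term of its Laurent series. Cauchy's estimates give
$$|\xi^H-c_i|\le C\epsilon^{1/4}\qquad\text{for }\epsilon^{-1/2}\le r_i\le2\epsilon^{-1/2}.$$

On $N_i$, define $\mathbf x_i=c_i+\gamma_i(\mathbf x-c_i)$ and $\mathbf x_0=c_i+\gamma_0(\mathbf x-c_i)$. Extend each by $\mathbf x$ on one side of the neck and by $c_i$ on the other. Together with $w$, they form $\mathbf y\in\mathcal B_\Gamma$ with $\Pi\mathbf y=\mathbf x$. Only derivatives of the $\gamma_i$ contribute to $D'_\Gamma\mathbf y$, so
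$$\|D'_\Gamma\mathbf y\|\le C\epsilon^{-\kappa}\,\epsilon^{\kappa/2}\,\epsilon^{1/4}+C\epsilon^{1/2}.$$
The first term comes from $\xi^H$ and the second from $(h,\alpha)$. Both are $o(1)$, since $\kappa<\frac12$. For small $\epsilon$ this contradicts $1=\|\Pi\mathbf y\|\le C\|D'_\Gamma\mathbf y\|$. ∎

## 6. Surjectivity of the Gluing Map

By Corollary 5.4, it is enough to control nearby vortices in the weak norm. We do this through a gauge invariant condition.

**Definition 6.1.** Let $\delta>0$ be small. An affine vortex $\mathbf v=(u,a)$ on $\mathcal C_{\epsilon,w}$ is *$\delta$-close* if $0<\epsilon<\delta^4$, $|w|<\delta$, and:

(a) on each $\{r_i\le2/\delta\}$, in some gauge, $\mathbf v=(\exp_{u_i}\xi,a_i+\alpha)$ with $|\xi|+|\nabla^{a_i}\xi|+|\alpha|<\delta$;

(b) $\sup_{\mathbb H}\operatorname{dist}(Ku,Ku_\epsilon)<\delta$;

(c) $\sup\|d_au\|_{L^2(B(z,1))}<\delta$, where $z$ runs over the points with all $r_i\ge1/\delta$.

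Let $\mathcal N_\delta$ consist of $\mathbf p$ and the classes of $\delta$-close vortices.

**Proposition 6.2.** *For small $\delta$, a $\delta$-close vortex is gauge equivalent to $(\exp_{u_\epsilon}\xi,a_\epsilon+\alpha)$, where $\mathbf x=(w,\xi,\alpha)\in W\oplus\mathcal B_\epsilon$ and $[\mathbf x]\le C\delta$, with $C$ independent of $\delta$. Hence its class is $\mathrm{Glue}(\epsilon)$.*

**Proposition 6.3.** *For small $\delta$, the set $\mathcal N_\delta$ is open.*

### 6.1. Proof of Proposition 6.2

By (b) and Lemma 4.1, we can put $\mathbf v$ in unitary gauge relative to $\mathbf v_\epsilon$ where all $r_i\ge R-1$. There $|\xi|\le C\delta$ and
$$|\nabla^{a_\epsilon}\xi|+|\alpha|\le C\big(|d_au|+b_\epsilon\big).\tag{6.1}$$

Since $\epsilon<\delta^4$, we have $\mathbf v_\epsilon=\mathbf v_i$ on $\{r_i\le2/\delta\}$. On $\{R-1\le r_i\le2/\delta\}$, the transformation from the gauge in (a) to the unitary gauge has the form $e^\sigma$. Here $\sigma$ is a smooth function of $u_i$ and of the section $\xi$ in (a), and it vanishes when that section does. Thus $|\sigma|+|d\sigma|\le C\delta$.

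Cut $\sigma$ off in $\{R-1\le r_i\le R\}$. This gives a global gauge which is unitary outside the cores and has $|\xi|+|\alpha|\le C\delta$ on each $\{r_i\le2/\delta\}$. Next apply Lemma A.2(b) on each core, and extend the transformation by the identity. It is $O(\delta)$-close to the identity in $W^{1,p}$. Both gauge conditions of $\mathcal B_\epsilon$ now hold. The boundary condition holds because $L_V$ is totally geodesic.

Near infinity, $d\mu(\xi)=\mu(u)$ by (4.1). So (6.1) and Proposition 2.1(a) show that $\|\mathbf x\|$ is finite. No uniform bound on it is needed.

Finally, each unit disk either lies in some $\{r_i\le2/\delta\}$ or is one of the disks in (c). In the first case $\|\alpha\|_{L^2}\le C\delta$ by construction. In the second case the same bound follows from (6.1), (c) and (5.2). Hence $[\mathbf x]\le C\delta$, and Corollary 5.4 gives $\mathbf x=\mathbf x_\epsilon$. ∎

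### 6.2. Proof of Proposition 6.3

We consider the three kinds of convergent sequences.

*Case 1: the limit has smooth domain.* Suppose affine vortices $(u_k,a_k)$ over $\mathbb A$ converge to $(u,a)$ without loss of energy. Their energy outside a large disk is then uniformly small. Together with Proposition 2.1(b), this gives
$$Ku_k\to Ku\ \text{ uniformly},\qquad|d_{a_k}u_k|\to|d_au|\ \text{ in }L^2(\mathbb A).\tag{6.2}$$
Also $Ku_\epsilon$ depends continuously on $\epsilon>0$ in the uniform topology. So a sequence converging to a $\delta$-close vortex is eventually $\delta$-close.

*Case 2: a sequence of type $\Gamma$ converges to $\mathbf p$.* We show that it is eventually equal to $\mathbf p$. By (6.2) and (4.4), for every small $\delta'$ the $i$-th vortex component eventually satisfies (a)–(c), with $\delta'$ in place of $\delta$ and $\mathbf v_i$ in place of $\mathbf v_\epsilon$. The argument of Subsection 6.1 represents it by a zero of $\mathcal F_i$ in $W\oplus\mathcal B_i$ whose weak norm tends to $0$.

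The disks can be written as $\pi\exp_{\tilde u_0}\xi^H_k$ with $\xi^H_k\to0$ in $W^{1,p}$. Since $\pi\exp_{x_i}$ is injective on small vectors of $H$, the linear matching conditions hold. We obtain elements $\mathbf x_k$ of the domain of $D^\flat$. By (5.5) and the differentiability of the disk equation, $\|D^\flat\mathbf x_k\|\le o(1)\|\mathbf x_k\|$ as $k\to\infty$. Since $D^\flat$ is invertible, $\mathbf x_k=0$ for large $k$.

*Case 3: vortices $\mathbf v_k$ on $\mathcal C_{\epsilon_k,w_k}$ converge to $\mathbf p$.* Condition (a) follows from (C1). For the other two conditions we first locate the energy.

Let $Q_0\subset\mathbb H\setminus\{z_1,\dots,z_n\}$ be a compact subdomain. By (C2), we can put $\mathbf v_k$ in unitary gauge relative to $\mathbf v_0$ over $Q_0/\epsilon_k$. Rescale back to $Q_0$. Then $u_k\to\tilde u_0$ uniformly, and Lemma 4.1 bounds $du_k$ and $a_k$ in $L^2(Q_0)$.

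The Cauchy–Riemann equation is linear in $(du_k,a_k)$, so it passes to weak limits. It determines the connection from the map, because $\mathcal X_{\mathfrak k}\cap\bar J\mathcal X_{\mathfrak k}=0$. Hence every weak limit of $a_k$ is $\tilde a_0$, and $d_{a_k}u_k$ converges weakly to $d_{\tilde a_0}\tilde u_0$. By lower semicontinuity,
$$\liminf_kE(\mathbf v_k;Q_0/\epsilon_k)\ge E(\bar u_0;Q_0).$$

Choose also compact sets $Q_i\subset\mathbb A_i$. Let $\Omega_k$ be the complement in $\mathbb H$ of the disjoint sets $Q_0/\epsilon_k,Q_1,\dots,Q_n$. By (C1) and (C3),
$$\limsup_kE(\mathbf v_k;\Omega_k)\le E(\bar u_0;\mathbb H\setminus Q_0)+\sum_{i\ge1}E(\mathbf v_i;\mathbb A_i\setminus Q_i).\tag{6.3}$$
The right side can be made arbitrarily small, even if $Q_0$ is required to miss a given point.

To prove (b), take $T$ large. By (6.3), for large $k$ the energy of $\mathbf v_k$ is as small as we wish on $\{T\le r_i\le1/(T\epsilon_k)\}$ and on $\{|z|\ge T/\epsilon_k\}$. On these sets (2.2) is the standard equation for $J_V$. By Proposition 2.1(b), $Ku_k$ has small oscillation on
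$$\{4T\le r_i\le1/(4T\epsilon_k)\}\qquad\text{and}\qquad\{|z|\ge4T/\epsilon_k\}.$$
By (C2), its values there are close to $Kx_i$ and to $\bar u_0(\infty)$ respectively. The same is true of $Ku_{\epsilon_k}$. On the rest of $\mathbb H$, (C1) and (C2) give $\operatorname{dist}(Ku_k,Ku_{\epsilon_k})\to0$ uniformly. This proves (b).

Suppose (c) fails along a subsequence, at points $y_k$. If some $r_i(y_k)$ stays bounded along a further subsequence, then (C1) and (4.4) give $\delta\le C\delta^{3/2}$, which is false for small $\delta$. Otherwise all $r_i(y_k)\to\infty$, and we may assume that $\epsilon_ky_k\to y\in\mathbb D$. Choose the sets $Q_i$ with $y\notin Q_0$ and with the right side of (6.3) much smaller than $\delta^2$. Then $B(y_k,1)\subset\Omega_k$ for large $k$, which contradicts (6.3). ∎

### 6.3. Proof of Theorem 3.2

Fix a small $\delta$. By Lemma 5.6 and Proposition 6.3, there is $\tau>0$ with $\mathrm{Glue}([0,\tau))\subset\mathcal N_\delta$. The set $\mathcal U=\mathcal N_\delta\cap\{\epsilon<\tau\}$ is open. By Proposition 6.2, the continuous map $\epsilon:\mathcal U\to[0,\tau)$ is bijective with inverse $\mathrm{Glue}$. This inverse is continuous at $0$ by Lemma 5.6.

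Let $0<\epsilon_0<\tau$. For $\epsilon$ near $\epsilon_0$, pull back the equation on $\mathcal C_{\epsilon,w}$ by $z\mapsto f_w(\epsilon_0z)/\epsilon_0$. The result differs from the equation for $\epsilon_0$ only through $J$, on a compact set. So it defines a $C^1$-continuous family of maps $W\oplus\mathcal B_{\epsilon_0}\to\mathcal E_{\epsilon_0}$ near $\mathbf x_{\epsilon_0}$, equal to $\mathcal F_{\epsilon_0}$ at $\epsilon=\epsilon_0$.

Since $d\mathcal F_{\epsilon_0}(\mathbf x_{\epsilon_0})$ is invertible, the implicit function theorem gives a continuous family of zeros. By Lemma A.4 and (5.6), they form a continuous path in the moduli space through $\mathrm{Glue}(\epsilon_0)$, parametrized by the coordinate $\epsilon$. Near $\epsilon_0$ this path lies in $\mathcal U$, so it coincides with $\mathrm{Glue}$. Hence $\mathrm{Glue}$ is continuous, and the theorem follows. ∎

## Appendix A. Elliptic Lemmas

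The following facts are standard. We include proofs in the form used above.

**Lemma A.1.** *Given $c\in(0,1]$, there are $c',C>0$ with the following property. Let $M:\mathbb A\to\operatorname{End}\mathfrak k$ be measurable, with $|M|\le1/c$ and $\langle Mh,h\rangle\ge c|h|^2$. Let $\rho$ be a radial weight with $|d\log\rho|\le c'$. Then $-\Delta+M$ has an inverse of norm at most $C$ in each of the two settings*
$$\{h\in W^{1,p}_\rho:h|_{\partial\mathbb A}=0\}\to W^{-1,p}_\rho,\qquad W^{1,p}_\rho\to\big(W^{1,p'}_{1/\rho}\big)^*.$$

*Proof.* Odd and even reflection reduce both cases to $\mathbb A=\mathbb C$. Conjugation by $\rho$ changes the operator $W^{1,p}\to W^{-1,p}$ by $O(c')$, so we may take $\rho=1$. Recall that $1-\Delta$ is an isomorphism $W^{1,p}\to W^{-1,p}$ and $W^{2,p}\to L^p$.

Suppose $(-\Delta+M)h=f$. Put $h_1=(1-\Delta)^{-1}f$ and $h_2=h-h_1$. Then $(1-\Delta)h_2=(1-M)h$, so $h_2\in W^{2,p}$, and
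$$(-\Delta+M)h_2=(1-M)h_1.$$
Pairing with $|h_2|^{p-2}h_2$ gives $c\|h_2\|_{L^p}\le C\|h_1\|_{L^p}$. Thus $\|h\|_{L^p}\le C\|f\|_{W^{-1,p}}$. The equation $(1-\Delta)h=f+(1-M)h$ then bounds $\|h\|_{W^{1,p}}$. This estimate is uniform along the segment from $1$ to $M$, so the method of continuity applies. ∎

For a disk or half disk $B$, let $W^{1,q}_D$ be the space of functions in $W^{1,q}(B,\mathfrak k)$ vanishing on the circular part of $\partial B$. Given a smooth connection $a$ on $B$, call $\alpha\in L^p$ *$a$-Coulomb* if $\int_B\langle\alpha,\nabla^a\theta\rangle=0$ for all $\theta\in W^{1,p'}_D$.

**Lemma A.2.**

(a) *For each $\alpha\in L^p$ there is a unique $\sigma\in W^{1,p}_D$ such that $\alpha-\nabla^a\sigma$ is $a$-Coulomb.*

(b) *For $a'$ near $a$ in $L^p$ there is $\sigma\in W^{1,p}_D$ such that $e^\sigma\cdot a'-a$ is $a$-Coulomb. It depends smoothly on $a'$ and vanishes for $a'=a$.*

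*Proof.* The operator $(\nabla^a)^*\nabla^a:W^{1,p}_D\to(W^{1,p'}_D)^*$ is a compact perturbation of the Dirichlet Laplacian of the disk, restricted to even functions in the case of a half disk. So it has index zero. Pairing a kernel element with itself shows that it is covariantly constant, hence zero. This proves (a). Part (b) follows by the implicit function theorem, since $(\sigma,a')\mapsto e^\sigma\cdot a'$ is a smooth map $W^{1,p}\times L^p\to L^p$. ∎

**Lemma A.3.** *Let $1<q<\infty$ and $\alpha,f,g\in L^q(B)$. Suppose that $\int\langle\alpha,d\theta\rangle=\int\langle f,\theta\rangle$ for all $\theta\in W^{1,q'}_D$, and that $\partial_s\zeta-\partial_t\eta=g$ in the interior. Then on smaller concentric (half) disks, $\|\alpha\|_{W^{1,q}}$ is bounded by a constant times the $L^q(B)$ norms of $\alpha,f,g$. In the half disk case, $\zeta=0$ on the real axis.*

*Proof.* On a disk this is the Calderón–Zygmund estimate for $\eta-\mathrm i\zeta$. On a half disk, extend $\eta,f$ evenly and $\zeta,g$ oddly. The first equation extends by hypothesis. The second extends because it only needs to be tested on odd functions, which vanish on the axis. Apply the disk case. ∎

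**Lemma A.4.** *Every solution of (2.1) in $W^{1,p}_{\rm loc}\times L^p_{\rm loc}$ is equivalent, by a $W^{1,p}_{\rm loc}$ gauge transformation, to a smooth solution, which is unique up to smooth gauge transformations. Suppose such solutions converge in $W^{1,p}\times L^p$ on compact subsets of $\mathbb A$, and their almost complex structures converge in $C^\infty_{\rm loc}$. Then the smooth solutions converge in $C^\infty_{\rm loc}$ modulo gauge.*

*Proof.* Rescale a small (half) disk to unit size. Since $p>2$, the connection becomes small in $L^p$. By Lemma A.2(b), we can make it $0$-Coulomb by a transformation depending continuously on it. Up to the scaling factor,
$$\partial_s\psi-\partial_t\phi=-[\phi,\psi]-\mu(u).$$
By Lemma A.3, $a\in L^q$ implies $a\in W^{1,q/2}$ on a smaller (half) disk. Starting from $q=p>2$, finitely many applications of this and the Sobolev embedding give $a\in W^{1,p}$.

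The map $(u,\phi-\mathrm i\psi)$ now solves a Cauchy–Riemann equation in $V\times\mathfrak k^{\mathbb C}$ with a smooth inhomogeneous term and the totally real boundary condition $L_V\times\mathfrak k$. Its graph is pseudoholomorphic. Elliptic regularity and compactness [MS, Appendix B.4] give local smoothness and local smooth convergence.

A gauge transformation between smooth connections satisfies $dg=ga-a'g$. It is therefore smooth, and it converges smoothly if it converges uniformly and the connections converge smoothly. This proves the uniqueness claim, and shows that the local gauges define a smooth bundle with convergent transition functions. Trivialize this bundle by parallel transport along rays from the origin. ∎

## References

- **[CGS]** K. Cieliebak, A. R. Gaio, D. Salamon, *$J$-holomorphic curves, moment maps, and invariants of Hamiltonian group actions*, Int. Math. Res. Not. (2000); arXiv:math/9909122.
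- **[DK]** S. Donaldson, P. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.
- **[GS]** A. R. Gaio, D. Salamon, *Gromov–Witten invariants of symplectic quotients and adiabatic limits*, J. Symplectic Geom. 3 (2005); arXiv:math/0106157.
- **[MS]** D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, American Mathematical Society, 2004.
- **[Mu]** I. Mundet i Riera, *Hamiltonian Gromov–Witten invariants*, Topology 42 (2003).
- **[MW]** S. Ma'u, C. Woodward, *Geometric realizations of the multiplihedra*, Compos. Math. 146 (2010).
- **[Ru]** Y. Ruan, *Virtual neighborhoods and pseudo-holomorphic curves*, arXiv:alg-geom/9611021.
- **[VX]** S. Venugopalan, G. Xu, *Local model for the moduli space of affine vortices*, Internat. J. Math. 29 (2018); arXiv:1512.06713.
- **[WaX]** D. Wang, G. Xu, *Compactness in the adiabatic limit of disk vortices*, Math. Z. 287 (2017); arXiv:1505.05945.
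- **[We]** K. Wehrheim, *Uhlenbeck Compactness*, European Mathematical Society, 2004.
- **[WoX]** C. Woodward, G. Xu, *An open quantum Kirwan map*, arXiv:1806.06717.
- **[X]** G. Xu, *Gluing affine vortices*, arXiv:1610.09764.
- **[Z1]** F. Ziltener, *The invariant symplectic action and decay for vortices*, J. Symplectic Geom. 7 (2009); arXiv:math/0611768.
- **[Z2]** F. Ziltener, *A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane*, Mem. Amer. Math. Soc. 230 (2014), no. 1082; arXiv:1209.5866.
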